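# Convergence of the expected improvement algorithm with maximum likelihood covariance estimates via higher-order divided differences

Claude

*Autonomous unpublished manuscript*

**Abstract.** The expected improvement algorithm maximises a function by fitting a Gaussian random field to past evaluations and sampling where the fitted model promises the largest gain. In practice the covariance is refitted by maximum likelihood at every step, whereas the convergence theory takes it as known or alters the estimates. This article proves that the unaltered algorithm converges for almost every sample path of a Matérn random field whose mean, variance, anisotropy and smoothness $\nu$ are all unknown. In every dimension $d$ we show that:

(i) the maximum likelihood estimate of $\nu$ is strongly consistent when the sites depend on earlier observations, provided that the first $n$ sites are $\exp(-n^\rho)$ apart for some $\rho$,

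(ii) the algorithm meets this proviso, produces a dense set of sites and finds the global maximum,

(iii) for every $\beta<\nu$, the maximal expected improvement is at most $n^{-\beta/d}$ at all but $o(n)$ of the first $n$ steps.

*AMS subject classifications.* Primary 62M30, 90C26; secondary 62L05.

*Key words and phrases.* Bayesian optimisation, divided difference, expected improvement, Matérn covariance, maximum likelihood, sequential design.

## 1. Introduction

A function that is costly to evaluate, such as the output of a large computer code, is often optimised by regarding it as a sample path of a Gaussian random field; cf. [8, 16]. Let $D\subset\mathbb R^d$ be compact with nonempty interior. Let $X=\mu_0+\sigma_0W$, where $W$ is a centred Gaussian random field with continuous paths and Matérn covariance function

$$R_\vartheta(x-y)=\frac{\|A(x-y)\|^\nu}{2^{\nu-1}\Gamma(\nu)}\,\mathcal K_\nu(\|A(x-y)\|)\tag{1}$$

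at $\vartheta=\vartheta_0$. Here:

(i) $\mu_0\in\mathbb R$ and $\sigma_0>0$ are unknown and unrestricted,

(ii) $\vartheta=(\nu,A)$ consists of a smoothness $\nu>0$ and a positive definite matrix $A$ of inverse ranges,

(iii) $\vartheta_0=(\nu_0,A_0)$ is an unknown point of a known compact set $\Theta$ of such pairs.

The set $\Theta$ may, for example, fix $\nu$ or require $A$ to be diagonal.

The expected improvement algorithm [16], in the form popularised by Jones, Schonlau and Welch [8], searches for the maximum of $X$ on $D$. After each evaluation it estimates the parameters by maximum likelihood and treats the fitted model as true. It then evaluates $X$ where the expected gain over the best value so far is largest. We ask whether this procedure finds the maximum.

For a known covariance the answer is yes. Vazquez and Bect [20] prove that the sites are almost surely dense under a condition that Matérn covariances satisfy. Bect, Bachoc and Ginsbourger [2] prove convergence for all continuous Gaussian fields. Bull [5] obtains rates for objectives in the reproducing kernel Hilbert space.

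With estimated parameters the algorithm can fail. Locatelli [13] shows this for a Wiener model. Bull [5] shows it for the Matérn model, using a smooth objective that drives the variance estimate to zero. The known remedies change the algorithm, by inflating the variance [5] or by steadily enlarging the function class [3]. Most recently, Wang [21] has derived rates for the GP-UCB algorithm with sequential maximum likelihood estimates, without proving that the estimates converge. GP-UCB has an explicit exploration parameter, which expected improvement lacks. To our knowledge it has remained open whether expected improvement with maximum likelihood estimates converges under its own model, even for known $\nu$.

One cannot simply appeal to consistency of the estimates. For $d\le3$ the variance and range are not separately estimable [23]. The smoothness can be estimated by higher-order quadratic variations [14, 15], and by maximum likelihood on grids or quasi-uniform sites [6, 9, 10, 18]. In all these works the sites do not depend on the field. The sites of an optimiser are functions of the data and cluster heavily.

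The method of Loh [14] has two parts. Divided differences on irregular sites annihilate polynomials and so isolate the principal irregular term of the covariance. Comparing quadratic variations at two spacings then eliminates the unknown variance. We extend the first part to arbitrary sites in $\mathbb R^d$. Our comparison of the first $K$ observations with all $n$ of them resembles the second.

Section 2 gives two deterministic lemmas on divided differences. Section 3 treats estimation under a general sequential design. Theorem 1 there shows that the smoothness estimate is strongly consistent. Section 4 contains the main result, Theorem 2, on the convergence of the algorithm. All proofs are in the Appendix.

We write $\nu_-$ and $\nu_+$ for the extreme values of $\nu$ on $\Theta$, and $\langle\omega\rangle=(1+\|\omega\|^2)^{1/2}$. We fix a closed cube $B\supset D$. For noninteger $\beta>0$, $\|\cdot\|_\beta$ is the Hölder norm of order $\beta$ on $B$. The positive constants $C,c$ depend only on $B$, $D$, $\Theta$ and the exponents involved. In almost sure statements they may also depend on the true parameters and the sample point, but never on $n$, $K$ or $\lambda$.

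## 2. Higher-order divided differences using arbitrary sites

The spectral density of (1) is a multiple of $(1+\|A^{-1}\omega\|^2)^{-\nu-d/2}$; cf. [19]. Denoting it by $f_\vartheta$, we have, uniformly over $\Theta$,

$$f_\vartheta(\omega)\asymp\langle\omega\rangle^{-2\nu-d},\qquad |\log f_\vartheta(\omega)-\log f_{\vartheta'}(\omega)|\le C\|\vartheta-\vartheta'\|\log(2+\|\omega\|).\tag{2}$$

For distinct $z_1,\dots,z_N\in D$ and $a\in\mathbb R^N$, put $F_a(\omega)=\sum_ka_ke^{\mathrm i\omega'z_k}$ and

$$V_\vartheta(a)=\operatorname{Var}_\vartheta\Big\{\sum_ka_kW(z_k)\Big\}=\int|F_a|^2f_\vartheta\,d\omega .$$

We call $a$ a *contrast* if $\sum_ka_k=0$. Let $\Sigma_N(\vartheta)$ be the covariance matrix of the increments $W(z_k)-W(z_1)$, $2\le k\le N$.

The explicit weights in [14] cannot be controlled on clustered sites. We keep only their annihilation property. The price is to discard a controlled number of directions in Lemma 1, and of sites in Lemma 2.

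**Lemma 1.** *Let $\vartheta,\vartheta'\in\Theta$ with $\nu'\ge\nu$, and let $z_1,\dots,z_N\in D$ be distinct.*

(a) *For $0<h\le1$, there is a subspace of $\mathbb R^N$ of codimension at most $Ch^{-d}$ on which $V_{\vartheta'}\le Ch^{2(\nu'-\nu)}V_\vartheta$.*

(b) $\log\det\Sigma_N(\vartheta')-\log\det\Sigma_N(\vartheta)\le-(2/d)(\nu'-\nu)N\log N+CN$.

The subspace in (a) consists of the vectors that annihilate all splines of high order and mesh $h$. For $d=1$ it contains every divided difference of that order whose sites lie between two consecutive knots.

**Lemma 2.** *Let $\beta>0$ be a noninteger, $0<r\le1/2$ and $z_1,z_2,\ldots\in D$. For all but $Cr^{-d}\log(1/r)$ indices $k$, there is a contrast $a$ on $z_1,\dots,z_k$ with $a_k=1$ such that*

$$\Big|\sum_{i\le k}a_ig(z_i)\Big|\le Cr^\beta\log(1/r)\,\|g\|_\beta\qquad\forall g\in C^\beta(B).$$

**Remark 1.** The proof of Lemma 1 uses the Fourier method for shift-invariant spaces [7]. That of Lemma 2 uses the determinant-doubling argument of adaptive regression [1, 11]. Related bounds on kriging variances along arbitrary sequences appear in [5, 22]. Determinants are used to study smoothness estimates in [9, 10].

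## 3. Covariance estimation using sequentially chosen sites

**Condition 1.** Let $U$ be a random element independent of $X$, and write $y_k=X(x_k)$. The site $x_1\in D$ is a measurable function of $U$. For $n\ge1$, the site $x_{n+1}\in D\setminus\{x_1,\dots,x_n\}$ is a measurable function of $(U,y_1,\dots,y_n)$.

Define $\mathcal F_n=\sigma(U,y_1,\dots,y_n)$ and

$$q_n=1\wedge\min_{i<k\le n}\|x_i-x_k\|,\qquad\Lambda_n=\log\{n+\log(1/q_n)\}.$$

From now on, $\Sigma_n(\vartheta)$ refers to $x_1,\dots,x_n$. With $u=(y_2-y_1,\dots,y_n-y_1)'$, let $Q_n(\vartheta)=u'\Sigma_n(\vartheta)^{-1}u$. This is the quadratic variation of the orthonormalised increments, and it increases with $n$. For $\theta=(\sigma,\vartheta)$, the restricted log-likelihood is

$$\ell_n(\theta)=-\tfrac12\big\{(n-1)\log\sigma^2+\log\det\Sigma_n(\vartheta)+Q_n(\vartheta)/\sigma^2\big\},\qquad\ell_1=0.$$

We write $\theta_0=(\sigma_0,\vartheta_0)$.

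**Condition 2.** The estimates $\hat\theta_n=(\hat\sigma_n,\hat\vartheta_n)\in(0,\infty)\times\Theta$ are $\mathcal F_n$-measurable. Almost surely, for all large $n$,

$$n/2\le Q_n(\hat\vartheta_n)/\hat\sigma_n^2\le2n,\qquad\ell_n(\hat\theta_n)\ge\ell_n(\theta_0)-C\log n .$$

**Lemma 3.** *The maximum likelihood estimates, taken over $(\mu,\sigma,\vartheta)\in\mathbb R\times(0,\infty)\times\Theta$, satisfy Condition 2. So do the restricted maximum likelihood estimates.*

Let $v_n(x;\vartheta)$ be the minimum of $\operatorname{Var}_\vartheta\{W(x)-\sum_{i\le n}w_iW(x_i)\}$ subject to $\sum_iw_i=1$, with the sites held fixed. The minimising weights give the ordinary kriging predictor $m_n(x;\vartheta)=\sum_iw_iy_i$. Put $\hat m_n=m_n(\cdot\,;\hat\vartheta_n)$.

The next result says that the fitted model behaves as if it were true, at a cost of $\Lambda_n$.

**Proposition 1.** *Suppose that Conditions 1 and 2 hold. Fix $x\in D$ and $0<\beta<\beta'$ with $\beta$ a noninteger. Almost surely, the following hold for all large $n$.*

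(a) *$\ell_n(\hat\theta_n)-\ell_n(\theta_0)\le C\Lambda_n$, and $\ell_K(\hat\theta_n)-\ell_K(\theta_0)\ge-C\Lambda_n$ for $1\le K\le n$.*

(b) *If $\hat\nu_n\ge\beta'$, then $\|\hat m_n-y_1\|_\beta\le C\hat\sigma_n\Lambda_n^{1/2}$.*

(c) *There is $\vartheta_n^\circ\in\Theta$ with $\|\vartheta_n^\circ-\hat\vartheta_n\|\le1/n$ such that, for all integers $1\le K,\lambda\le n$,*

$$|\hat m_n(x)-m_K(x;\vartheta_n^\circ)|\le C\hat\sigma_n\big[\lambda\{v_K(x;\vartheta^\circ_n)-v_n(x;\vartheta^\circ_n)\}+\Lambda_n/\lambda\big].$$

Likelihood ratio martingales give time-uniform bounds in [17]. Combining them with a finite net of models is standard in reinforcement learning; see [12].

### 3.1. Estimating $\nu$ under a sequential design

**Theorem 1.** *Suppose that Conditions 1 and 2 hold. There is a nonrandom $\kappa\in(0,1)$ with the following property. Let $K_n=\max\{K:K/q_K\le n^\kappa\}$. Almost surely on the event $\{\Lambda_n=O(\log n)\}$,*

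$$|\hat\nu_n-\nu_0|\log n+|\log\hat\sigma_n|=O(1+K_n^{-1}\log n).\tag{3}$$

*In particular, the following hold almost surely.*

(a) *If $q_n\ge\exp(-n^\rho)$ for some $\rho$ and all large $n$, then $\hat\nu_n\to\nu_0$ and $\hat\sigma_n=n^{o(1)}$.*

(b) *If $q_n\ge n^{-\rho}$ for some $\rho$ and all large $n$, then $\hat\nu_n-\nu_0=O(1/\log n)$ and $\hat\sigma_n\asymp1$.*

**Remark 2.** The sites need not be dense, and the design may be chosen with the purpose of misleading the estimator. We do not claim that the rate in (b) is optimal. It is the rate that the proof of Theorem 2 requires.

## 4. Expected improvement using the estimated covariance

The algorithm is as follows.

*Step 4.1.* Evaluate $X$ at $n_0\ge2$ distinct sites of $D$, chosen independently of $X$.

*Step 4.2.* Given $n\ge n_0$ observations, compute $\hat\theta_n$. Put $M_n=\max_{i\le n}y_i$ and $s_n(x)=\hat\sigma_nv_n(x;\hat\vartheta_n)^{1/2}$. With $\Phi$ the standard normal distribution function, define

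$$\mathrm{EI}_n(x)=\int\{\hat m_n(x)+s_n(x)z-M_n\}_+\,d\Phi(z),\qquad e_n=\max_{x\in D}\mathrm{EI}_n(x).$$

*Step 4.3.* Let $x_{n+1}$ be a measurably chosen maximiser of $\mathrm{EI}_n$. Evaluate $X(x_{n+1})$ and return to Step 4.2.

The function $\mathrm{EI}_n$ is continuous, vanishes at $x_1,\dots,x_n$ and is positive elsewhere. Hence Condition 1 holds.

**Theorem 2.** *Let the sites be generated by Steps 4.1–4.3, using maximum likelihood estimates or any other estimates that satisfy Condition 2. Then almost surely:*

(a) *the sequence $(x_n)$ is dense in $D$, and $M_n\to\max_DX$;*

(b) *$\hat\nu_n\to\nu_0$;*

(c) *for every $\beta<\nu_0$, the number of $k\le n$ with $e_k>n^{-\beta/d}$ is $o(n)$.*

The algorithm is usually stopped once $e_n$ falls below a tolerance [8]. Part (c) bounds the stopping time.

**Corollary 1.** *Let $N(\varepsilon)=\min\{n:e_n\le\varepsilon\}$. Under the assumptions of Theorem 2, $N(\varepsilon)\le\varepsilon^{-d/\nu_0-o(1)}$ almost surely as $\varepsilon\to0$.*

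**Remark 3.** The examples in [5] show that Theorem 2(a) cannot hold for every objective. The theorem says that the objectives on which the maximum likelihood version fails form a null set under each Matérn law with $\vartheta_0\in\Theta$. The conclusions therefore hold under any law absolutely continuous with respect to one of these. By the Cameron–Martin theorem [4], this includes $X+g$ for each fixed $g\in H^{\nu_0+d/2}(\mathbb R^d)$.

**Remark 4.** In an unexplored region, $\mathrm{EI}_n$ is roughly $\exp(-C\hat m_n^2)$. The bound $\hat m_n=O(\sqrt{\log n})$ from Proposition 1(b) thus allows $\mathrm{EI}_n$ to decay there like a power of $n$, which does not contradict Theorem 2(c). The crux of the proof is to improve this bound to $o(\sqrt{\log n})$. That step uses a compactness argument, so we obtain no rate for $\max_DX-M_n$. Noisy evaluations are not covered either.

## Appendix

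**Proof of Lemma 1.** (a) Put $s=\nu+d/2$ and $s'=\nu'+d/2$, and fix an integer $m>\nu_++d$. Let $\psi$ be the tensor-product B-spline with Fourier transform $\hat\psi(\xi)=\prod_{l}\{\sin(\xi_l/2)/(\xi_l/2)\}^m$. Consider the vectors $a$ such that

$$\sum_ia_i\psi(z_i/h-k)=0\qquad\forall k\in\mathbb Z^d .$$

At most $Ch^{-d}$ of these conditions are nontrivial. Multiply by $e^{\mathrm ih\omega'k}$ and sum over $k$. Poisson summation gives

$$\sum_k\hat\psi(h\omega_k)F_a(\omega_k)=0,\qquad\omega_k=\omega+2\pi k/h .$$

For $\omega\in\Omega=[-\pi/h,\pi/h]^d$ and $k\ne0$, the product formula shows that $|\hat\psi(h\omega_k)/\hat\psi(h\omega)|\le C(h\|\omega\|/\|k\|)^m$. Also $\langle\omega_k\rangle\le C\|k\|/h$. Since $2m-2s>d$, the Cauchy–Schwarz inequality yields

$$|F_a(\omega)|^2\le C(h\|\omega\|)^{2m}h^{-2s}\sum_{k\ne0}|F_a(\omega_k)|^2\langle\omega_k\rangle^{-2s}.$$

On $\Omega$ we have $(h\|\omega\|)^{2m}\le Ch^{2s'}\langle\omega\rangle^{2s'}$. Integrating and using (2), we obtain $\int_\Omega|F_a|^2f_{\vartheta'}\le Ch^{2(\nu'-\nu)}V_\vartheta(a)$. Outside $\Omega$, (2) gives $f_{\vartheta'}\le Ch^{2(\nu'-\nu)}f_\vartheta$ directly.

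(b) Restrict both quadratic forms to contrasts. By (2), $V_{\vartheta'}\le CV_\vartheta$. By (a) and the min–max principle, the $j$th largest eigenvalue of $\Sigma_N(\vartheta)^{-1}\Sigma_N(\vartheta')$ is then at most $Cj^{-2(\nu'-\nu)/d}$. Multiply these bounds over $j\le N-1$. ∎

**Proof of Lemma 2.** Partition $B$ into at most $Cr^{-d}$ cubes of side at most $r$, and consider one of them. Let $z$ be the first site to fall in it. Let $\phi(x)\in\mathbb R^p$ list the monomials $(x-z)^\alpha$ with $1\le|\alpha|<\beta$; if $\beta<1$, the list is empty.

We mark some of the later sites in the cube, in order of arrival. When $z_k$ arrives, put $G=r^{2\beta}I+\sum\phi(z_i)\phi(z_i)'$, where the sum is over the sites marked so far. Mark $z_k$ if $\phi(z_k)'G^{-1}\phi(z_k)>1$. Each mark at least doubles $\det G$. After $J$ marks we therefore have $2^J\le(1+CJr^{-2\beta})^p$, so $J\le C\log(1/r)$.

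Suppose that $z_k$ is not marked. Set $w_i=\phi(z_i)'G^{-1}\phi(z_k)$ for the marked $i<k$, and set $w_0=r^\beta G^{-1}\phi(z_k)$. Then

$$\phi(z_k)=\sum_iw_i\phi(z_i)+r^\beta w_0,\qquad\sum_iw_i^2+\|w_0\|^2=\phi(z_k)'G^{-1}\phi(z_k)\le1 .$$

Taylor expansion at $z$ gives

$$\Big|g(z_k)-g(z)-\sum_iw_i\{g(z_i)-g(z)\}\Big|\le Cr^\beta(1+J^{1/2})\|g\|_\beta .$$

This is the required contrast. The exceptional indices are those of the first site and the marked sites in each cube. ∎

**Lemma 4.** *Let $z_1,\dots,z_N\in D$ be distinct, with $N\ge2$. Put $r_i=1\wedge\min_{k\ne i}\|z_i-z_k\|$ and $q=\min_ir_i$. For $\vartheta,\vartheta'\in\Theta$ and $a\in\mathbb R^N$:*

(a) *$a_i^2\le Cr_i^{-2\nu_+}V_\vartheta(a)$ and $(\sum_ia_i)^2\le CV_\vartheta(a)$;*

(b) *$V_{\vartheta'}(a)\le C(N/q)^{C|\nu'-\nu|}V_\vartheta(a)$;*

(c) *if $\|\vartheta'-\vartheta\|\le\delta\le1$ and $\eta=\delta\log\{N/(q\delta)\}\le1$, then $|V_{\vartheta'}(a)-V_\vartheta(a)|\le C\eta V_\vartheta(a)$.*

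**Proof.** For a smooth, compactly supported $\varphi$, Fourier inversion and the Cauchy–Schwarz inequality give

$$\Big|\sum_ka_k\varphi(z_k)\Big|^2\le CV_\vartheta(a)\int|\hat\varphi(\omega)|^2\langle\omega\rangle^{2\nu+d}d\omega .$$

For (a), take first a bump of radius $r_i$ centred at $z_i$, and then a fixed function equal to $1$ on $B$.

By (a), $|F_a|^2\le CN^2q^{-2\nu_+}V_\vartheta(a)$. Hence, for $T\ge1$,

$$\int_{\|\omega\|>T}|F_a|^2(f_\vartheta+f_{\vartheta'})\le CN^2q^{-2\nu_+}T^{-2\nu_-}V_\vartheta(a).$$

Take $T=\{N/(q\delta)\}^{C_1}$, with $C_1$ so large that the right-hand side is at most $C\delta V_\vartheta(a)$. On $\|\omega\|\le T$, use the second part of (2) to obtain (c). For (b), take $\delta=1$ in the definition of $T$ and use the first part of (2). ∎

**Proof of Lemma 3.** The restricted estimates maximise $\ell_n$ and have $\hat\sigma_n^2=Q_n(\hat\vartheta_n)/(n-1)$, so Condition 2 is immediate.

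The maximum likelihood estimates have $\hat\sigma_n^2=Q_n(\hat\vartheta_n)/n$. Let $L_n$ be the full likelihood. Let $I_n(\vartheta)=\sup_a(\sum_ia_i)^2/V_\vartheta(a)$, which lies in $[1,C]$ by Lemma 4(a). Integrating $L_n$ over $\mu$ shows that $e^{\ell_n(\theta)}$ equals $\sigma I_n(\vartheta)^{-1/2}\max_\mu L_n(\mu,\theta)$, up to a factor depending only on $n$. Consequently

$$\ell_n(\hat\theta_n)\ge\ell_n(\theta_0)+\log(\hat\sigma_n/\sigma_0)-C .$$

Finally, $n\hat\sigma_n^2\ge Q_2(\hat\vartheta_n)\ge(y_2-y_1)^2/4>0$ almost surely. ∎

By conditioning on $U$, we assume from now on that $U$, and hence $x_1$, is nonrandom. Let $P_\theta$ be the law on $C(B)$ of $\xi+\sigma\{W-W(x_1)\}$. Here $W$ has covariance $R_\vartheta$, and $\xi$ is an independent standard normal variable.

**Lemma 5.** *The law of $X$ on $B$ is equivalent to $P_{\theta_0}$.*

**Proof.** A smooth, compactly supported function equal to $1$ on $B$ lies in the Cameron–Martin space of $W$. So the laws on $B$ of $t+\sigma_0W$, $t\in\mathbb R$, are all equivalent. They are therefore equivalent to the law of $\xi+\sigma_0W$. Under that law, the value at $x_1$ given the increments is a nondegenerate normal variable, and its conditional law is equivalent to $N(0,1)$. ∎

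It thus suffices to prove all almost sure statements under $P_{\theta_0}$. We use the following standard facts. The first two follow by conditioning on one observation at a time; see [2] for the measure-theoretic details.

1. Under $P_\theta$ and given $\mathcal F_n$, the field $X$ is Gaussian with mean $m_n(\cdot\,;\vartheta)$ and variance $\sigma^2v_n(\cdot\,;\vartheta)$. The density of $P_\theta$ with respect to $P_{\theta_0}$ on $\mathcal F_n$ is $\exp\{\ell_n(\theta)-\ell_n(\theta_0)\}$.

2. Under $P_{\theta_0}$, the standardised one-step prediction errors are independent $N(0,1)$ variables, and $Q_n(\vartheta_0)/\sigma_0^2$ is the sum of their squares. By the strong law, almost surely
$$ck\le Q_k(\vartheta_0)/\sigma_0^2\le Ck\qquad\forall k\ge2.\tag{4}$$

3. Let $0<\beta<\beta''$ with $\beta$ a noninteger. By (2), Kolmogorov's criterion and Gaussian concentration [4], there is $c>0$ such that
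$$E_\vartheta\exp\{c\|W-W(x_1)\|_\beta^2\}\le2\qquad\forall\vartheta\in\Theta\text{ with }\nu\ge\beta''.\tag{5}$$

**Proof of Proposition 1.** *Martingales on a net.* For $j\ge2$, let $\Theta_j\subset\Theta$ be a $(1/j)$-net of polynomial size, and let

$$\mathcal N_j=\{(e^{i/j},\vartheta):i\in\mathbb Z,\ |i|\le j^2,\ \vartheta\in\Theta_j\}.$$

Put $\beta''=(\beta+\beta')/2$. For $\theta\in\mathcal N_j$ and integers $1\le K\le j$, $|\lambda|\le j$, consider the processes

$$\begin{aligned}
G_n^{(1)}&=\exp\{\ell_{n\wedge K}(\theta_0)-\ell_{n\wedge K}(\theta)\},\\
G_n^{(2)}&=E_\theta\big[\exp\{c\|X-y_1\|_\beta^2/\sigma^2\}\mid\mathcal F_n\big]\qquad(\text{only if }\nu\ge\beta''),\\
G_n^{(3)}&=\exp\big[\lambda\{m_n(x;\vartheta)-m_{n\wedge K}(x;\vartheta)\}/\sigma-\tfrac12\lambda^2\{v_{n\wedge K}(x;\vartheta)-v_n(x;\vartheta)\}\big].
\end{aligned}$$

Each is a nonnegative $P_\theta$-martingale with mean at most $2$. For $G^{(2)}$ this is (5). For $G^{(3)}$, note that given $\mathcal F_{n-1}$ the increment $m_n(x;\vartheta)-m_{n-1}(x;\vartheta)$ is centred normal. Its variance $\sigma^2\{v_{n-1}(x;\vartheta)-v_n(x;\vartheta)\}$ is $\mathcal F_{n-1}$-measurable.

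There are at most $j^b$ such pairs $(\theta,G)$, for a constant $b$. For each of them, $e^{\ell_n(\theta)-\ell_n(\theta_0)}G_n$ is a $P_{\theta_0}$-martingale. The maximal inequality and the Borel–Cantelli lemma show that almost surely, for all large $j$ and all these pairs,

$$\ell_n(\theta)-\ell_n(\theta_0)+\log G_n\le(b+2)\log j\qquad\forall n\ge1.\tag{6}$$

*Rounding the estimate.* Take $j=\lceil\{n+\log(1/q_n)\}^4\rceil$, so that $\log j\le C\Lambda_n$. Since $Q_n(\vartheta)$ is the supremum of $(\sum a_iy_i)^2/V_\vartheta(a)$ over contrasts, Lemma 4(a) gives

$$(y_2-y_1)^2/4\le Q_n(\vartheta)\le Cn^2q_n^{-2\nu_+}\max_DX^2 .$$

By Condition 2, $|\log\hat\sigma_n|\le j$ for large $n$. So there is $\theta^\circ=(\sigma^\circ,\vartheta^\circ)\in\mathcal N_j$ with $|\log(\sigma^\circ/\hat\sigma_n)|\le1/j$ and $\|\vartheta^\circ-\hat\vartheta_n\|\le1/j$.

Write $V,f$ for $V_{\hat\vartheta_n},f_{\hat\vartheta_n}$, and $V^\circ,f^\circ$ for $V_{\vartheta^\circ},f_{\vartheta^\circ}$. Lemma 4(c) gives $|V^\circ-V|\le Cn^{-3}V$ on the first $n$ sites. As $Q_K(\hat\vartheta_n)\le2n\hat\sigma_n^2$ for $K\le n$, it follows that for large $n$

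$$|\ell_K(\theta^\circ)-\ell_K(\hat\theta_n)|\le1\qquad\forall K\le n.\tag{7}$$

We next compare the predictors. Let $a$ be the contrast with $V(a,a')=\sum_ia_i'y_i$ for all contrasts $a'$, where $V(\cdot,\cdot)$ is the bilinear form of $V$. Define $a^\circ$ in the same way from $V^\circ$. Then $V(a)=Q_n(\hat\vartheta_n)\le2n\hat\sigma_n^2$. Up to an additive constant, $\hat m_n(z)=\int e^{-\mathrm i\omega'z}F_af\,d\omega$, and similarly for $m_n(z;\vartheta^\circ)$. Both predictors equal $y_1$ at $x_1$.

The identity $V^\circ(a^\circ-a,\cdot)=(V-V^\circ)(a,\cdot)$ on contrasts implies that $V^\circ(a^\circ-a)\le Cn^{-6}V(a)$. If $\hat\nu_n\ge\beta'$, then (2) gives, for large $n$,

$$\int\langle\omega\rangle^{2\beta}f^\circ\le C,\qquad\int\langle\omega\rangle^{2\beta}(f^\circ-f)^2/f\le Cj^{-2}.$$

By the Cauchy–Schwarz inequality,

$$\|m_n(\cdot\,;\vartheta^\circ)-\hat m_n\|_\beta\le C\int\langle\omega\rangle^\beta\big\{|F_{a^\circ-a}|f^\circ+|F_a||f^\circ-f|\big\}\le C\hat\sigma_nn^{-2}.\tag{8}$$

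Taking an exponent below $\nu_-$ shows that (8) always holds in the supremum norm.

*Conclusion.* Apply (6) at $\theta^\circ$ to $G^{(1)}$ with $K=1$, which is identically $1$. With (7), this gives the first inequality in (a).

By (7) and Condition 2, $\ell_n(\theta^\circ)-\ell_n(\theta_0)\ge-C\Lambda_n$. So (6) gives $\log G_n\le C\Lambda_n$ for every martingale attached to $\theta^\circ$. For $G^{(1)}$, this and (7) give the second inequality in (a). For $G^{(2)}$, Jensen's inequality and (8) give (b). For $G^{(3)}$ with $\pm\lambda$, (8) gives (c) with $\vartheta_n^\circ=\vartheta^\circ$. ∎

**Proof of Theorem 1.** Work on the event $\{\Lambda_n=O(\log n)\}$, with $n$ large. Put

$$t=\log(\hat\sigma_n^2/\sigma_0^2),\qquad\Delta=|\hat\nu_n-\nu_0|,\qquad H_k=\log\det\Sigma_k(\hat\vartheta_n)-\log\det\Sigma_k(\vartheta_0).$$

For $2\le k\le n$,

$$2\{\ell_k(\theta_0)-\ell_k(\hat\theta_n)\}=(k-1)t+H_k+Q_k(\hat\vartheta_n)/\hat\sigma_n^2-Q_k(\vartheta_0)/\sigma_0^2.\tag{9}$$

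First take $k=n$. The left-hand side is $O(\log n)$ by Proposition 1(a). The last two terms are $O(n)$ by Condition 2 and (4). Lemma 1(b), with $\hat\vartheta_n$ and $\vartheta_0$ in the appropriate order, gives $|H_n|\ge(2/d)\Delta n\log n-Cn$. Hence

$$\Delta\log n\le(d/2)|t|+C.\tag{10}$$

Now take $k=K$ with $2\le K\le n$. By Lemma 4(b), there is a nonrandom $C_0$ such that, on the first $K$ sites,

$$e^{-h}V_{\vartheta_0}\le V_{\hat\vartheta_n}\le e^hV_{\vartheta_0},\qquad h=C_0\{1+\Delta\log(K/q_K)\}.$$

Thus $H_K\ge-(K-1)h$. By (4), we also have $Q_K(\hat\vartheta_n)/\hat\sigma_n^2\ge c(K-1)e^{-h-t}$. The left-hand side of (9) is at most $C\log n$ by Proposition 1(a). Dividing by $K-1$, we obtain

$$t-h+ce^{-h-t}\le C(1+K^{-1}\log n).$$

Dropping the exponential term bounds $t$ from above. The inequality $ce^u\ge2u-C$ bounds it from below. Together these give

$$|t|\le3C_0\Delta\log(K/q_K)+C(1+K^{-1}\log n).\tag{11}$$

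Let $\kappa=\min\{1/2,1/(3dC_0)\}$ and $K=K_n$. By (10), the first term on the right of (11) is at most $|t|/2+C$. So $|t|\le C(1+K_n^{-1}\log n)$, and (10) completes the proof of (3).

Since $q_K>0$ for each $K$, we have $K_n\to\infty$, which gives (a). In case (b), $K_n$ grows at least like a power of $n$. ∎

**Lemma 6.** *Let $x_1,x_2,\ldots\in D$ satisfy $q_n\ge n^{-\rho}$ for large $n$, and let $x\in D$ be at a positive distance from all of them. Suppose that along a subsequence $\vartheta_n\to\vartheta^*$ in $\Theta$ and $\nu_n-\nu^*=O(1/\log n)$. Then, along that subsequence,*

$$\liminf v_n(x;\vartheta_n)\ge v^*:=\inf_Kv_K(x;\vartheta^*).$$

**Proof.** Let $a_n$ be the contrast on $x,x_1,\dots,x_n$ that attains $v_n(x;\vartheta_n)$. By Lemma 4(b), $V_{\vartheta^*}(a_n)\le Cv_n(x;\vartheta_n)\le C$. Pass to a subsequence that attains the lower limit and along which $F_{a_n}$ converges weakly in $L^2(f_{\vartheta^*})$, say to $F$.

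The functions $F_a$, where $a$ is a finitely supported contrast on $x,x_1,x_2,\dots$ with coefficient $1$ at $x$, form a convex set. The limit $F$ lies in its closure, so $\int|F|^2f_{\vartheta^*}\ge v^*$.

On each ball $\|\omega\|\le T$, the ratio $f_{\vartheta_n}/f_{\vartheta^*}$ tends to $1$ uniformly. Weak lower semicontinuity therefore gives

$$\liminf v_n(x;\vartheta_n)\ge\int_{\|\omega\|\le T}|F|^2f_{\vartheta^*}.$$

Now let $T\to\infty$. ∎

**Proof of Theorem 2.** Fix a countable dense subset $D_0$ of $D$. We work on an event of probability one on which Theorem 1 holds, and on which Proposition 1 holds for all $x\in D_0$ and all rational $\beta,\beta'$. We prove (b), (c) and (a) in that order.

(b) Fix a rational $\gamma\in(0,1\wedge\nu_-)$. Let $\delta_n$ be the distance from $x_{n+1}$ to $\{x_1,\dots,x_n\}$. The predictor $\hat m_n$ interpolates the data, so Proposition 1(b) gives

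$$\sup_D|\hat m_n-M_n|\le C\hat\sigma_n\Lambda_n^{1/2},\qquad\hat m_n(x_{n+1})-M_n\le C\hat\sigma_n\Lambda_n^{1/2}\delta_n^\gamma .$$

Comparison with the nearest site gives $s_n(x_{n+1})\le C\hat\sigma_n\delta_n^\gamma$. Since

$$(\hat m_n-M_n)_+\le\mathrm{EI}_n\le(\hat m_n-M_n)_++s_n,\tag{12}$$

it follows that $e_n\le C\hat\sigma_n\Lambda_n^{1/2}\delta_n^\gamma$.

Now let $x\in D$ be at distance at least $r\le1$ from $x_1,\dots,x_n$. Lemma 4(a) gives $s_n(x)\ge c\hat\sigma_nr^{\nu_+}$. The expected improvement increases with $s_n$, and $\int(u+z)_+\,d\Phi(z)\ge ce^{-u^2}$ for all real $u$. Hence

$$e_n\ge c\hat\sigma_nr^{\nu_+}\exp\Big[-\frac{C\{\hat m_n(x)-M_n\}^2}{\hat\sigma_n^2r^{2\nu_+}}\Big].\tag{13}$$

Comparing the two bounds on $e_n$, we obtain

$$\log(1/\delta_n)\le Cr^{-2\nu_+}\Lambda_n.\tag{14}$$

As $D$ contains a ball, such a point $x$ always exists with $r=cn^{-1/d}$. So $u_n=\log(1/q_n)$ satisfies, for large $n$,

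$$u_{n+1}\le\max\{u_n,\ Cn^{2\nu_+/d}\log(n+u_n)\}.$$

By induction, $u_n=O(n^{1+2\nu_+/d})$. Thus $\Lambda_n=O(\log n)$, and Theorem 1(a) gives $\hat\nu_n\to\nu_0$ and $\hat\sigma_n=n^{o(1)}$.

(c) Put $E_k(x)=|\hat m_k(x)-X(x)|+s_k(x)$. By (12),

$$|\mathrm{EI}_k(x)-\{X(x)-M_k\}_+|\le E_k(x).$$

Since $x_{k+1}$ maximises $\mathrm{EI}_k$, we have

$$X(x_{k+2})-M_k-E_k(x_{k+2})\le e_k\le M_{k+1}-M_k+E_k(x_{k+1}).$$

This bounds $\{X(x_{k+2})-M_{k+1}\}_+$ by $E_k(x_{k+1})+E_k(x_{k+2})$. Therefore

$$e_{k+1}\le E_k(x_{k+1})+E_k(x_{k+2})+E_{k+1}(x_{k+2}).\tag{15}$$

Let $\beta<\nu_0$ be a positive rational noninteger, and let $r=(n^{-1}\log^2n)^{1/d}$. Apply Lemma 2 separately to the odd-numbered and the even-numbered sites. For all but $O(n/\log n)$ indices $i$, it gives a contrast on $x_i,x_{i-2},x_{i-4},\dots$, with coefficient $1$ at $x_i$, whose norm as a functional on $C^\beta(B)$ is at most $n^{-\beta/d+o(1)}$.

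Let $i$ be such an index, and let $k\in\{i-2,i-1\}$ be large with $k\le n$. The function $\hat m_k-X$ vanishes at all sites of the contrast other than $x_i$. By Proposition 1(b) and part (b) above, $\|\hat m_k-X\|_\beta\le n^{o(1)}$. Hence $|\hat m_k(x_i)-X(x_i)|\le n^{-\beta/d+o(1)}$.

The variance of the same contrast under $\hat\vartheta_k$ is an upper bound for $v_k(x_i;\hat\vartheta_k)$. So (5) gives $s_k(x_i)\le n^{-\beta/d+o(1)}$ as well. By (15), $e_k\le n^{-\beta/d+o(1)}$ for all but $O(n/\log n)$ indices $k\le n$. Since $\beta$ can be taken arbitrarily close to $\nu_0$, this proves (c).

(a) Suppose that the sites are not dense. Then some $x\in D_0$ is at distance at least $r\in(0,1]$ from all of them. With this fixed $r$, (14) gives $\log(1/\delta_n)=O(\log n)$. So $q_n\ge n^{-\rho}$ for some $\rho$ and all large $n$. Theorem 1(b) now gives

$$\hat\sigma_n\asymp1,\qquad\hat\nu_n-\nu_0=O(1/\log n).$$

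We claim that

$$\hat m_n(x)=o(\sqrt{\log n}).\tag{16}$$

Every subsequence has a further subsequence along which $\hat\vartheta_n$ converges, say to $\vartheta^*=(\nu_0,A^*)$. It suffices to prove (16) along such a subsequence. The points $\vartheta_n^\circ$ of Proposition 1(c) then also tend to $\vartheta^*$, and they satisfy the hypothesis of Lemma 6.

For fixed $K$, the functions $v_K(x;\cdot)$ and $m_K(x;\cdot)$ are continuous on $\Theta$. Hence $m_K(x;\vartheta_n^\circ)$ is bounded, and Lemma 6 gives

$$\limsup\{v_K(x;\vartheta_n^\circ)-v_n(x;\vartheta_n^\circ)\}\le v_K(x;\vartheta^*)-v^*.$$

Fix $T>0$ and apply Proposition 1(c) with $\lambda=\lceil T\sqrt{\log n}\,\rceil$. We obtain

$$\limsup\frac{|\hat m_n(x)|}{\sqrt{\log n}}\le C\big[T\{v_K(x;\vartheta^*)-v^*\}+1/T\big],$$

where $C$ does not depend on $K$ or $T$. Letting $K\to\infty$ and then $T\to\infty$ proves (16).

The sequence $M_n$ is bounded and $\hat\sigma_n\asymp1$. So (13) and (16) give $e_n\ge n^{-o(1)}$, which contradicts (c). Hence the sites are dense in $D$. By continuity of $X$, $M_n\to\max_DX$. ∎
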